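\documentclass[10pt]{amsart}
\usepackage{amscd,amsmath,amssymb,amsthm,enumerate,mathrsfs,yhmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Barc}{Bar}
\DeclareRobustCommand{\Dcap}{\wideparen{\mathcal{D}}}
\DeclareRobustCommand{\Ucap}{\wideparen{\mathscr{U}}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
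\newcommand{\rH}{\mathrm{H}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\begin{document}
\title[A short proof of the Proper Mapping Theorem]{A short proof of the Proper Mapping Theorem for coadmissible $\Dcap$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bode's Proper Mapping Theorem for coadmissible $\Dcap$-modules along a proper morphism $f: X\to Y$ of rigid analytic varieties. One base change argument with the completed bar complex handles both the passage between Banach levels and localization on $Y$. The proof also shows that $f_*\Dcap_X$ is a full Fr\'echet--Stein sheaf in every case covered by the theorem.
\end{abstract}
\maketitle

\section{Introduction}
Fix a complete discretely valued field $K$ of mixed characteristic, write $R$ for its valuation ring and $\pi$ for a uniformizer, and consider a proper morphism $f: X\to Y$ of rigid analytic $K$-varieties. The basic finiteness result for such a morphism is due to Kiehl.

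\begin{theorem}[{see \cite{Kiehl}}]
\label{Kiehlthm}
The functors $\rR^jf_*$ send coherent $\cO_X$-modules to coherent $\cO_Y$-modules.
\end{theorem}

For smooth $X$, Ardakov and Wadsley \cite{AW} constructed a sheaf $\Dcap_X$ of differential operators of infinite order, over which coadmissible modules take the place of coherent ones. Bode \cite{Bodeproper} extended Theorem \ref{Kiehlthm} to these modules, and the purpose of this paper is to give a simpler proof of his result. As in \cite{Bodeproper}, a Lie algebroid on $X$ is called \textbf{locally free relative to $Y$} if it is free over the preimage of each member of some admissible covering of $Y$.

\begin{theorem}
\label{mainthm}
Let $X$ be smooth and $f: X\to Y$ proper. Assume that there is an epimorphism of Lie algebroids $\sL\to\cT_X$ with $\sL$ locally free relative to $Y$. Then:
\begin{enumerate}[(i)]
\item $f_*\Dcap_X$ is a full Fr\'echet--Stein sheaf on $Y$;
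\item for every coadmissible $\Dcap_X$-module $\cM$ and every $j\geq 0$, the $f_*\Dcap_X$-module $\rR^jf_*\cM$ is coadmissible.
\end{enumerate}
\end{theorem}

Over a point, this gives \cite[Corollary 1.3]{Bodeproper}.

\begin{corollary}
\label{maincor}
Let $X$ be smooth and proper over $K$, with globally generated tangent sheaf. Then the algebra $\Dcap_X(X)$ is Fr\'echet--Stein, and all cohomology groups of coadmissible $\Dcap_X$-modules are coadmissible over it.
\end{corollary}

The following remarks relate the theorem and its proof to earlier work.
\begin{enumerate}[(i)]
\item Theorem \ref{mainthm} contains both parts of \cite[Theorem 1.2]{Bodeproper}. It is slightly stronger: there, $f_*\Dcap_X$ is shown to be \emph{full} when $\sL=\cT_X$, while for general $\sL$ the Fr\'echet--Stein property is obtained only on a basis of the topology.

\item We keep the outline of Bode's proof, which is modelled on Kiehl's. After Stein factorization, one writes $\cM=\varprojlim\cM_n$ and studies the \v{C}ech cohomology of $\cM_n$ over a Noetherian Banach algebra. It has to be finitely generated, compatible with change of $n$, and compatible with localization on $Y$. We know of no other proof of the theorem; the later treatment of projective direct images in \cite{Bodesix} relies on \cite{Bodeproper}.

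\item The main simplification concerns the two compatibilities. In \cite[sections 4, 5]{Bodeproper} they are proved separately, using strictness criteria for completed tensor products. This involves auxiliary Noetherian rings, bounds on the $\pi$-torsion of Tor groups over integral models, and a passage from Laurent domains to rational and then to general subdomains. None of these steps is needed here. Both compatibilities are instances of Proposition \ref{basechange}, which changes the level and restricts to an arbitrary affinoid subdomain at once. Its proof consists of applying one formal lemma to three free resolutions. We also replace the theory of completely continuous maps in \cite[section 2.1]{Bodeproper} by a single successive approximation, and we do not need to glue the sheaves $\cM_n$ on $X$.

\item The tools are classical. Proposition \ref{CartanSerre} is a condensed form of the argument of Cartan--Serre \cite{CS} and Kiehl \cite{Kiehl}. Derived completed tensor products go back to Taylor \cite{Taylor} and to the notion of transversality in the Kiehl--Verdier proof of Grauert's theorem \cite{KV, Douady}. For their use with affinoid subdomains see \cite{BBK}, and for a recent derived proof of Grauert's theorem see \cite{Condensed}. Replacing a \v{C}ech complex by a complex of finite free modules is the usual device in cohomology and base change \cite[\S 5]{Mumford}.

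\item No result of \cite{Bodeproper} is used in the proof. Besides classical rigid geometry, we quote the affinoid foundations of the theory from \cite{ST, AW, Bodecompl}, on which \cite{Bodeproper} also rests. They are stated in sections 3.1 and 3.2.
\end{enumerate}

The paper is organized as follows. Section 2 proves a finiteness criterion and a base change criterion for complexes of Banach modules. Section 3 recalls the definitions and states the central case of the theorem. That case is proved in section 4 (global sections) and section 5 (localization). Section 6 deduces Theorem \ref{mainthm} and Corollary \ref{maincor}.

\subsection*{Notation}
Modules are left modules, `Noetherian' means left Noetherian, and a ring map $S\to T$ is called flat if $T$ is flat as a right $S$-module. The unit ball of a Banach space $N$ is $N^\circ$. Norms on Banach algebras and modules are chosen so that $|sx|\leq |s||x|$. Morphisms of Banach modules are continuous, but exactness, cohomology and quasi-isomorphisms refer to the underlying abstract modules.

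A finitely generated module over a Noetherian Banach algebra has a canonical Banach topology. Its submodules are closed, and every linear map from it to a Banach module is continuous (see \cite[Proposition 2.1]{ST}, \cite[3.7.3]{BGR}).

We write $c_0(J,N)$ for the Banach space of families in $N$, indexed by a set $J$, which tend to zero. A Banach $S$-module of the form $c_0(J,S)$ is \textbf{topologically free}, with basis $(e_i)_{i\in J}$. \v{C}ech complexes are alternating.

\section{Background}
\subsection{The Cartan--Serre argument}

\begin{proposition}
\label{CartanSerre}
Let $S$ be a Banach $K$-algebra with $S^\circ$ Noetherian, and let $u: C^\bullet\to D^\bullet$ be a morphism of complexes of Banach $S$-modules which is surjective on $\rH^j$. Suppose that there is a surjective morphism $p: F=c_0(J,S)\to C^j$ such that $up(e_i)$ tends to zero. Then $\rH^j(D^\bullet)$ is a finitely generated $S$-module.
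\end{proposition}
\begin{proof}
Put $v=up$, $G=\ker(dp)\subseteq F$ and $Z=\ker d\subseteq D^j$. The map $(v,d): G\oplus D^{j-1}\to Z$ is surjective, hence open. So for some integer $a$,
\[
\Lambda:=\pi^aZ^\circ\subseteq v(G^\circ)+d\big((D^{j-1})^\circ\big).
\]
The image of $F^\circ$ in $D^j/\pi^{a+1}(D^j)^\circ$ is generated over $S^\circ$ by finitely many of the $v(e_i)$. Since $S^\circ$ is Noetherian, the image of $G^\circ$ is also finitely generated, say by the classes of $z_1,\dots,z_k\in v(G^\circ)\subseteq Z$. Consider
\[
\phi: E=S^k\oplus D^{j-1}\to Z,\qquad (s_1,\dots,s_k,y)\mapsto \textstyle\sum s_iz_i+dy.
\]
As $Z\cap\pi^{a+1}(D^j)^\circ=\pi\Lambda$, we have $\Lambda\subseteq\phi(E^\circ)+\pi\Lambda$. Iterating, every element of $\Lambda$ has the form $\sum_{i\geq 0}\pi^i\phi(y_i)=\phi(\sum_{i\geq 0}\pi^iy_i)$ with $y_i\in E^\circ$. Thus $\phi$ is surjective, and the $z_i$ generate $\rH^j(D^\bullet)$.
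\end{proof}

\subsection{Completed tensor products}
Fix a continuous homomorphism $S\to T$ of Banach $K$-algebras. In this subsection all complexes are bounded above, and $\hot$ is taken over $K$.

The \textbf{bar complex} of a Banach $S$-module $N$ has the terms
\[
\Barc^{-p}(N)=T\hot S^{\hot p}\hot N\qquad (p\geq 0)
\]
and the differential
\[
a_0\otimes\dots\otimes a_{p+1}\mapsto\sum_{i=0}^p(-1)^i a_0\otimes\dots\otimes a_ia_{i+1}\otimes\dots\otimes a_{p+1}.
\]
For a complex $C$ of Banach $S$-modules, let $\Barc(C)$ be the total complex of $\Barc^{-p}(C^q)$. It has finitely many summands in each degree. A continuous $S$-linear chain map from $C$ to a complex $C'$ of Banach $T$-modules gives maps $T\hot C^q\to C'^q$, and hence a chain map $\Barc(C)\to C'$.

\begin{definition}
We call $C\to C'$ a \textbf{base change map} if $\Barc(C)\to C'$ is a quasi-isomorphism. Modules are regarded as complexes in degree zero.
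\end{definition}

\begin{lemma}
\label{barlemma}
\leavevmode
\begin{enumerate}[(i)]
\item The natural map $c_0(J,S)\to c_0(J,T)$ is a base change map.
\item Finite direct sums of base change maps are base change maps. A chain map $C\to C'$ is a base change map if each $C^q\to C'^q$ is one.
\item Consider a commutative square
\[
\begin{CD}
P @>>> C\\
@VVV @VVV\\
P' @>>> C'
\end{CD}
\]
whose top row is a quasi-isomorphism of complexes of Banach $S$-modules, whose bottom row is a morphism of complexes of Banach $T$-modules, and whose columns are continuous and $S$-linear. Suppose that $P\to P'$ is a base change map. Then $C\to C'$ is a base change map if and only if $P'\to C'$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) With $E=c_0(J,K)$, the map is $S\hot E\to T\hot E$. The augmented bar complex has the terms $T\hot S^{\hot k}\hot E$, $k\geq 0$, and is contracted by
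\[
a_0\otimes\dots\otimes a_k\otimes e\mapsto(-1)^ka_0\otimes\dots\otimes a_k\otimes 1\otimes e.
\]

(ii) The first claim is clear. For the second, the double complex augmented by $C'$ is exact for each fixed $q$, so its total complex is exact.

(iii) The functor $c_0(J,-)$ preserves exact complexes of Banach spaces, because by the Open Mapping Theorem a family of boundaries tending to zero has preimages tending to zero. As $K$ is discretely valued, the Banach space $T\hot S^{\hot p}$ is isomorphic to some $c_0(J,K)$ \cite[Proposition 10.1]{NFA}. So $\Barc^{-p}\cong c_0(J,-)$ preserves exact complexes. Applying this to the cone of $P\to C$ shows that $\Barc(P)\to\Barc(C)$ is a quasi-isomorphism. The claim follows, since the composites $\Barc(P)\to\Barc(C)\to C'$ and $\Barc(P)\to P'\to C'$ agree.
\end{proof}

\begin{corollary}
\label{barcor}
Suppose that $S$ is Noetherian and $S\to T$ is flat. If $C\to C'$ is a base change map and all $\rH^j(C)$ are finitely generated, then the natural maps $T\otimes_S\rH^j(C)\to\rH^j(C')$ are isomorphisms.
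\end{corollary}
\begin{proof}
There is a quasi-isomorphism $P\to C$ from a complex of finite free $S$-modules. It is built by descending induction, with $P^q$ chosen to kill the finitely generated $q$th cohomology of the cone of $P^{>q}\to C$. By parts (i) and (ii) of the lemma, $P\to T\otimes_SP$ is a base change map. By part (iii), $T\otimes_SP\to C'$ is a quasi-isomorphism. Finally, $\rH^j(T\otimes_SP)=T\otimes_S\rH^j(C)$ by flatness.
\end{proof}

\section{Statement of the Theorem}
\subsection{Fr\'echet--Stein algebras and sheaves}
A \textbf{Fr\'echet--Stein algebra} is the limit $S=\varprojlim S_n$ of a sequence of Noetherian Banach $K$-algebras along flat maps with dense image. We always allow finitely many terms of the sequence to be discarded. An $S$-module $M$ is \textbf{coadmissible} if $M=\varprojlim M_n$ for finitely generated $S_n$-modules $M_n$ with $S_n\otimes_{S_{n+1}}M_{n+1}\cong M_n$. For any such system, $M\to M_n$ has dense image, and
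\begin{equation}
\label{STfacts}
S_n\otimes_SM\cong M_n,\qquad {\varprojlim}^{1}M_n=0.
\end{equation}
Finitely presented modules are coadmissible. For these facts, see \cite[section 3, Theorems A and B, Corollaries 3.1 and 3.4]{ST}.

\begin{definition}[{see \cite[section 3.2]{Bodeproper}}]
\label{defFS}
Let $Y$ be affinoid. Let $Y_0\subseteq Y_1\subseteq\dots$ be sites on $Y$ such that every affinoid subdomain, and every finite affinoid covering of it, lies in $Y_n$ for large $n$. An inverse system of sheaves of $K$-algebras $\cF_n$ on $Y_n$ makes a sheaf of topological $K$-algebras $\cF$ a \textbf{global Fr\'echet--Stein sheaf} if
\begin{enumerate}[(a)]
\item there are isomorphisms $\cF(W)\cong\varprojlim\cF_n(W)$, natural in the affinoid subdomain $W$, which present $\cF(W)$ as a Fr\'echet--Stein algebra;
\item the restriction maps of $\cF_n$ between affinoids in $Y_n$ are flat;
\item $\cF_n$ has no higher \v{C}ech cohomology for finite affinoid coverings of affinoids in $Y_n$.
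\end{enumerate}
A sheaf on an arbitrary rigid analytic variety is a \textbf{full Fr\'echet--Stein sheaf} if it is a global Fr\'echet--Stein sheaf on every admissible open affinoid.
\end{definition}

In the affinoid case, a coadmissible $\cF(Y)$-module $M$ defines a sheaf $\Loc M$ by
\[
(\Loc M)(W)=\varprojlim\big(\cF_n(W)\otimes_{\cF(Y)}M\big).
\]
A module over a full Fr\'echet--Stein sheaf is \textbf{coadmissible} if it has this form on each member of some admissible affinoid covering.

\subsection{The sheaves $\sU_n$ and $\cM_n$}
\label{levels}
A \textbf{Lie algebroid} is a locally free $\cO$-module of finite rank with a $K$-Lie bracket and an $\cO$-linear Lie homomorphism $\rho$ to the tangent sheaf, such that $[x,ay]=a[x,y]+\rho(x)(a)y$.

Let $L$ be the module of sections of a Lie algebroid on $Y=\Sp A$. Fix an \textbf{affine formal model} $\cA\subseteq A$, that is, an $R$-subalgebra topologically of finite type which spans $A$. Fix also a \textbf{Lie lattice} $\cL\subseteq L$, that is, a finitely generated $\cA$-submodule which spans $L$, is closed under the bracket and preserves $\cA$.

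Let $V\to Y$ be a morphism of affinoids, together with an $A$-linear Lie homomorphism $L\to\Der_K\cO(V)$ lifting the action on $A$. Affinoid subdomains of $Y$ are examples. We call an affine formal model $\cC\subseteq\cO(V)$ \textbf{$n$-stable} if it contains the image of $\cA$ and is preserved by $\pi^n\cL$, and we call $V$ \textbf{$n$-admissible} if such a model exists. Since derivations of $\cO(V)$ are bounded, this holds for all large $n$. In that case $\pi^n\cC\cL$ is a Lie lattice in $\cO(V)\otimes_AL$, and we set
\[
\sU_n(V)=\widehat{U_{\cC}(\pi^n\cC\cL)}\otimes_RK,\qquad \Ucap(V)=\varprojlim\sU_n(V).
\]
Here $U$ is Rinehart's enveloping algebra \cite{Rinehart}, and the completion is $\pi$-adic. The Banach algebra $\sU_n(V)$ and its unit ball are Noetherian \cite[3.2.3]{Berthelot}.

By \cite[Lemma 2.5]{AW}, $\sU_n(V)$ is the completion of $U(\cO(V)\otimes_AL)$ with respect to the lattice spanned over $\cC$ by all products of elements of $\pi^n\cL$. As homomorphisms of affinoid algebras are bounded, $\sU_n(V)$ is therefore independent of $\cC$ and functorial in $V$.

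On subdomains of $Y$, this construction gives the sheaf of completed enveloping algebras of \cite{AW, Bodecompl}. It does not depend on $\cA$ and $\cL$, and it glues to a sheaf $\wideparen{\sU(\sL)}$ for a Lie algebroid $\sL$ on any rigid analytic variety. By definition, $\Dcap_X=\wideparen{\sU(\cT_X)}$. For a $\Ucap$-module $\cM$ we put
\[
\cM_n(V)=\sU_n(V)\otimes_{\Ucap(V)}\cM(V).
\]

\begin{theorem}[Ardakov--Wadsley, Bode]
\label{foundations}
\leavevmode
\begin{enumerate}[(i)]
\item There are sites $Y_n$, consisting of certain $n$-admissible subdomains (the $\pi^n\cL$-accessible ones), on which the $\sU_n$ make $\Ucap$ a global Fr\'echet--Stein sheaf.
\item Let $\cM$ be a coadmissible $\Ucap$-module on $Y$. Then $\cM(Y)$ is coadmissible, $\cM=\Loc\cM(Y)$, and $\rH^j(Y,\cM)=0$ for $j>0$. Each $\cM_n$ is a sheaf on $Y_n$ without higher \v{C}ech cohomology.
\item Suppose that $\cL$ is free over $\cA$, with basis $\partial_1,\dots,\partial_r$. Then for all $n\geq 0$ the map $\sU_{n+1}(Y)\to\sU_n(Y)$ is flat, and
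\[
c_0(\mathbb{N}^r,A)\to\sU_n(Y),\qquad (a_\gamma)\mapsto\textstyle\sum_\gamma(\pi^n\partial)^\gamma a_\gamma
\]
is an isomorphism of right Banach $A$-modules.
\end{enumerate}
\end{theorem}

For (i) see \cite[Proposition 7.6]{AW} and \cite[Theorems 3.5, 4.9, 4.10]{Bodecompl}, and for (ii) see \cite[Theorems 4.16, 4.17]{Bodecompl} and the discussion between them. Part (iii) is \cite[Theorem 6.6]{AW} together with the PBW theorem \cite[Theorem 3.1]{Rinehart}. We will not need the definition of accessibility.

The theorem applies to any $k$-admissible $V$ in place of $Y$, with the lattice $\pi^k\cC\cL$ and the index shifted by $k$. In particular, let $\cM$ be coadmissible on an $m$-admissible $V$, and let $V'\subseteq V$ be an $n$-admissible subdomain with $n\leq m$. By (ii) and \eqref{STfacts}, $\cM_m(V)$ is finitely generated and
\begin{equation}
\label{transition}
\sU_n(V')\otimes_{\sU_m(V)}\cM_m(V)=\sU_n(V')\otimes_{\Ucap(V)}\cM(V)\cong\cM_n(V').
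\end{equation}

\subsection{Proper morphisms}
\label{setting}
For affinoids $V\subseteq U$ over $\Sp A$, write $V\Subset U$ if there is a surjection of $A$-algebras $A\langle x_1,\dots,x_l\rangle\to\cO(U)$ such that every $x_i$ becomes topologically nilpotent in $\cO(V)$. A morphism is \textbf{proper} if it is separated and, over each member of some admissible affinoid covering of the target, the source has finite admissible affinoid coverings $\mathfrak{U}=(U_i)$ and $\mathfrak{V}=(V_i)$ with $V_i\Subset U_i$. Such coverings persist over affinoid subdomains of the base, and the intersections $V_I=\bigcap_{i\in I}V_i$ and $U_I=\bigcap_{i\in I}U_i$ are affinoids with $V_I\Subset U_I$ \cite[Lemma 6.3/7]{Bosch}.

Until the end of section 5, we assume that $f: X\to Y=\Sp A$ is proper with $f_*\cO_X=\cO_Y$, and that $\sL$ is a Lie algebroid on $X$ which is locally free relative to $Y$.

Then $f_*\sL$ is locally free and $f^*f_*\sL=\sL$. As $f_*\sL$ acts on $f_*\cO_X=\cO_Y$ by derivations, it is a Lie algebroid on $Y$. Put $L=\sL(X)$ and choose $\cA$ and $\cL$ as above. Section \ref{levels} now applies to the admissible open affinoids of both $X$ and $Y$. It yields the sheaves $\Ucap_X=\wideparen{\sU(\sL)}$ and $\Ucap_Y=\wideparen{\sU(f_*\sL)}$, and a morphism $\Ucap_Y\to f_*\Ucap_X$.

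\begin{theorem}
\label{central}
If $\cM$ is a coadmissible $\Ucap_X$-module, then every $\rR^jf_*\cM$ is a coadmissible $\Ucap_Y$-module.
\end{theorem}

We will use the following observation. Let $V$ be an admissible open affinoid of $X$ or $Y$, and let $W$ be an affinoid subdomain of $Y$. If $\cC\subseteq\cO(V)$ and $\mathcal{B}\subseteq\cO(W)$ are $n$-stable models, then by the Leibniz rule and continuity,
\begin{equation}
\label{products}
\text{the image of $\cC\hot_R\mathcal{B}$ is an $n$-stable model of $\cO(V\times_YW)$.}
\end{equation}

We call the situation \textbf{elementary} if $\cL$ is free over $\cA$, and $X$ has coverings $\mathfrak{U}$, $\mathfrak{V}$ as above for which all $V_I$ are $0$-admissible.

\begin{lemma}
\label{cover}
After multiplying $\cL$ by a power of $\pi$, there are a finite covering $(Y^\alpha)$ of $Y$ in the site $Y_0$ and $0$-stable models $\cA_\alpha\subseteq\cO(Y^\alpha)$ such that the situation over each $Y^\alpha$, with the lattice $\cA_\alpha\cL$, is elementary.
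\end{lemma}
\begin{proof}
Cover $Y$ by finitely many affinoids over which $\sL$ is free and coverings $\mathfrak{U}$, $\mathfrak{V}$ exist. On one of them, express a finite generating set of $\cL$ in a basis, and let $\Delta_1,\dots,\Delta_s$ be the maximal minors of the resulting matrix. They have no common zero, so the rational subdomains $\{|\Delta_i|\leq|\Delta_k|\text{ for all }i\}$ form a covering. We take all these subdomains as the $Y^\alpha$.

On the $k$th subdomain, the generators belonging to $\Delta_k$ form a basis. By Cramer's rule, the other generators have power-bounded coordinates in it. Choose a model $\cA_\alpha$ containing these coordinates and the image of $\cA$. Then $\cA_\alpha\cL$ is free. The finitely many remaining conditions hold after rescaling $\cL$.
\end{proof}

For $V$ lying over $Y^\alpha$, replacing $(\cA,\cL)$ by $(\cA_\alpha,\cA_\alpha\cL)$ changes neither $n$-admissibility nor $\sU_n(V)$, by \eqref{products}. Since Theorem \ref{central} is local on $Y$, it suffices to prove it in the elementary situation.

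\section{Global sections}
In this section and the next, the situation is elementary and $\cM$ is a coadmissible $\Ucap_X$-module. If $W\subseteq Y$ is $n$-admissible, then so is each $V_I\cap f^{-1}W$ by \eqref{products}. Hence
\[
C_n(W):=\check{C}^\bullet(\mathfrak{V}\cap f^{-1}W,\cM_n)
\]
is a bounded complex of Banach $\sU_n(W)$-modules.

\begin{lemma}
\label{PBW}
Let $W=\Sp B\subseteq Y$ and $V\subseteq f^{-1}W$ be $n$-admissible. The functor $\sU_n(W)\hot_B-$ preserves exact complexes of Banach $B$-modules. It sends $B\langle x_1,\dots,x_l\rangle$ to the topologically free module on the monomials $x^\beta$, and multiplication identifies $\sU_n(W)\hot_B\cO(V)$ with $\sU_n(V)$.
\end{lemma}
\begin{proof}
By Theorem \ref{foundations}.(iii) for $W$, the functor is $c_0(\mathbb{N}^r,-)$ on underlying Banach spaces, so it is exact. The second claim holds because $B\langle x\rangle=c_0(\mathbb{N}^l,B)$. The third is Theorem \ref{foundations}.(iii) for $V$.
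\end{proof}

\begin{proposition}
\label{finite}
For all large $m$, every $\rH^j(C_m(Y))$ is finitely generated over $S=\sU_m(Y)$.
\end{proposition}
\begin{proof}
By Theorem \ref{foundations}, the finitely many coverings $\mathfrak{V}\cap U_I$ of $U_I$ and $\mathfrak{U}\cap V_I$ of $V_I$ are $\cM_m$-acyclic for large $m$. The comparison theorem for \v{C}ech cohomology \cite[8.1.4]{BGR} then shows that the restriction map
\[
u:\check{C}^\bullet(\mathfrak{U},\cM_m)\to\check{C}^\bullet(\mathfrak{V},\cM_m)=C_m(Y)
\]
is a quasi-isomorphism.

Fix $I$. Choose a surjection $A\langle x\rangle\to\cO(U_I)$ as in the definition of $V_I\Subset U_I$, and finitely many generators $y_k$ of $\cM_m(U_I)$ over $\sU_m(U_I)$. By Lemma \ref{PBW}, $S\hot_AA\langle x\rangle\to\sU_m(U_I)$ is surjective. So a topologically free $S$-module surjects onto $\cM_m(U_I)$, with the basis vectors mapping to the $x^\beta y_k$. These elements tend to zero in $\cM_m(V_I)$, because $x^\beta$ tends to zero in $\cO(V_I)$. Summing over $I$, we see that Proposition \ref{CartanSerre} applies to $u$ in each degree.
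\end{proof}

\section{Localization}

\begin{proposition}
\label{basechange}
Let $W=\Sp B$ be an $n$-admissible affinoid subdomain of $Y$. For all large $m$ and all $j$, the natural map
\[
\sU_n(W)\otimes_{\sU_m(Y)}\rH^j(C_m(Y))\to\rH^j(C_n(W))
\]
is an isomorphism.
\end{proposition}
\begin{proof}
Put $S=\sU_m(Y)$ and $T=\sU_n(W)$. Let $V$ be one of the $V_I$, and put $V'=V\cap f^{-1}W$. For large $m$, the two maps
\[
\sU_m(V)\to\sU_m(V')\to\sU_n(V')
\]
are flat, by parts (i) and (iii) of Theorem \ref{foundations} respectively. In the same way, $S\to T$ is flat. By Proposition \ref{finite} and Corollary \ref{barcor}, it suffices to show that $C_m(Y)\to C_n(W)$ is a base change map for $S\to T$. By Lemma \ref{barlemma}.(ii), we need only check this for $\cM_m(V)\to\cM_n(V')$.

\emph{Step A: $\sU_m(V)\to\sU_n(V')$ is a base change map.} Write $\cO(V)$ as a quotient of some $A\langle x\rangle$, and choose a resolution $F\to\cO(V)$ by finite free $A\langle x\rangle$-modules. Since $\Sp B\langle x\rangle$ is an affinoid subdomain of $\Sp A\langle x\rangle$, the map $A\langle x\rangle\to B\langle x\rangle$ is flat \cite[Corollary 4.1/5]{Bosch}. So $F'=B\langle x\rangle\otimes_{A\langle x\rangle}F$ is a resolution of $B\langle x\rangle\otimes_{A\langle x\rangle}\cO(V)=\cO(V')$. By Lemma \ref{PBW}, both rows of the square
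\[
\begin{CD}
S\hot_AF @>>> \sU_m(V)\\
@VVV @VVV\\
T\hot_BF' @>>> \sU_n(V')
\end{CD}
\]
are resolutions, and the left column has the form $c_0(J,S)\to c_0(J,T)$ in each degree. Lemma \ref{barlemma} gives the claim.

\emph{Step B: $\cM_m(V)\to\cM_n(V')$ is a base change map.} Choose a resolution $P\to\cM_m(V)$ by finite free $\sU_m(V)$-modules. By flatness and \eqref{transition}, $P'=\sU_n(V')\otimes_{\sU_m(V)}P$ is a resolution of $\cM_n(V')$. In each degree, $P\to P'$ is a finite direct sum of copies of the map in Step A. Lemma \ref{barlemma} again gives the claim.
\end{proof}

\begin{theorem}
\label{local}
The $\Ucap(Y)$-module $\rH^j(X,\cM)$ is coadmissible, and $\rR^jf_*\cM\cong\Loc\rH^j(X,\cM)$. For every $n$-admissible $W\subseteq Y$, the natural map
\[
(\rR^jf_*\cM)_n(W)\to\rH^j(C_n(W))
\]
is an isomorphism.
\end{theorem}
\begin{proof}
Apply Proposition \ref{basechange} to $W=Y$ at the levels $n$ and $n+1$, with the same large $m$. Together with Proposition \ref{finite}, this shows that the $\rH^j(C_n(Y))$ define a coadmissible module $H^j=\varprojlim\rH^j(C_n(Y))$. For general $W$, Proposition \ref{basechange} and \eqref{STfacts} now give
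\begin{equation}
\label{levelformula}
\sU_n(W)\otimes_{\Ucap(Y)}H^j\cong\rH^j(C_n(W)).
\end{equation}
So for fixed $W$, the cohomology groups of the $C_n(W)$ define coadmissible modules, as do the summands $\cM_n(V_I\cap f^{-1}W)$ of their terms. By \eqref{STfacts}, $\varprojlim^1$ vanishes on all these systems. Therefore cohomology commutes with the limit:
\[
\rH^j\big(\varprojlim C_n(W)\big)\cong\varprojlim\rH^j(C_n(W))\cong(\Loc H^j)(W).
\]
The complex $\varprojlim C_n(W)$ is $\check{C}^\bullet(\mathfrak{V}\cap f^{-1}W,\cM)$, which computes $\rH^j(f^{-1}W,\cM)$ by Theorem \ref{foundations}.(ii). Thus the presheaf $W\mapsto\rH^j(f^{-1}W,\cM)$ agrees on affinoid subdomains with the sheaf $\Loc H^j$. It follows that $H^j=\rH^j(X,\cM)$ and $\rR^jf_*\cM\cong\Loc H^j$. The last assertion is \eqref{levelformula}.
\end{proof}

By Lemma \ref{cover}, this proves Theorem \ref{central}.

\section{Generalizations and applications}
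\subsection{Generalizations}
It remains to pass to quotients of $\Ucap_X$ and to remove the assumption $f_*\cO_X=\cO_Y$. The first lemma is a version of the `coadmissible enlargements' of \cite[section 3.2]{Bodeproper}; compare also \cite[Lemma 3.8]{ST}.

\begin{lemma}
\label{rings}
In the setting of Theorem \ref{foundations}, let $\Ucap\to\cF$ be a morphism of sheaves of $K$-algebras which makes $\cF$ a coadmissible $\Ucap$-module. Suppose that for all $n$ and all $W\in Y_n$, the multiplication of $\cF(W)$ extends continuously to $\cF_n(W)$. Then the $\cF_n$ make $\cF$ a global Fr\'echet--Stein sheaf, and an $\cF$-module is coadmissible precisely when it is coadmissible over $\Ucap$.
\end{lemma}
\begin{proof}
By density, the restriction and transition maps of the $\cF_n$ are ring homomorphisms, and the module structure on $\cF_n(W)$ comes from a ring homomorphism $\sU_n(W)\to\cF_n(W)$. Being a finitely generated $\sU_n(W)$-module, $\cF_n(W)$ is Noetherian. For $W'\subseteq W$ and $n\leq m$, formula \eqref{transition} for $\cF$ gives isomorphisms of functors
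\begin{align*}
\cF_n(W')\otimes_{\cF_m(W)}-\ &\cong\ \sU_n(W')\otimes_{\sU_m(W)}-,\\
\cF_n(W')\otimes_{\cF(W)}-\ &\cong\ \sU_n(W')\otimes_{\Ucap(W)}-.
\end{align*}
By the first, $\cF$ inherits from $\Ucap$ the flatness required in (a) and (b) of Definition \ref{defFS}. Condition (c) is Theorem \ref{foundations}.(ii). By the second, coadmissibility of an $\cF(W)$-module and the functor $\Loc$ are the same over $\cF$ as over $\Ucap$.
\end{proof}

Let $\sL$ be a Lie algebroid on $X$, and write $\Ucap=\wideparen{\sU(\sL)}$. A \textbf{coadmissible quotient} of $\Ucap$ is a sheaf of $K$-algebras $\sQ$ with a morphism $\Ucap\to\sQ$ which is surjective on affinoids and makes $\sQ$ a coadmissible module.

If $\mathfrak{a}$ is the kernel of this morphism on an $n$-admissible affinoid $V$, then $\sQ_n(V)=\sU_n(V)/\sU_n(V)\mathfrak{a}$. The left ideal $\sU_n(V)\mathfrak{a}$ is closed and stable under right multiplication by the dense image of $\Ucap(V)$, so it is two-sided. Hence $\sQ_n(V)$ is a Banach algebra. By Lemma \ref{rings}, $\sQ$ is a full Fr\'echet--Stein sheaf, and its coadmissible modules are coadmissible over $\Ucap$.

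\begin{theorem}
\label{general}
Let $f: X\to Y$ be proper, let $\sL$ be a Lie algebroid on $X$ which is locally free relative to $Y$, and let $\sQ$ be a coadmissible quotient of $\wideparen{\sU(\sL)}$. Then $f_*\sQ$ is a full Fr\'echet--Stein sheaf, and the functors $\rR^jf_*$ send coadmissible $\sQ$-modules to coadmissible $f_*\sQ$-modules.
\end{theorem}
\begin{proof}
The hypotheses persist over any admissible open affinoid of $Y$. So we may take $Y$ affinoid, provided we show that $\cF=f_*\sQ$ is then a global Fr\'echet--Stein sheaf. Let $\cM$ be a coadmissible $\sQ$-module.

Suppose first that $f_*\cO_X=\cO_Y$. By Theorem \ref{central}, both $\cF$ and $\rR^jf_*\cM$ are coadmissible over $\Ucap_Y$. It thus suffices to verify the continuity hypothesis of Lemma \ref{rings}. Choose $(Y^\alpha)$ as in Lemma \ref{cover}, with coverings $\mathfrak{V}^\alpha=(V^\alpha_i)$ of $f^{-1}Y^\alpha$. For $W\in Y_n$, consider the continuous maps
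\begin{equation}
\label{embedding}
\cF_n(W)\to\prod_\alpha\cF_n(W\cap Y^\alpha)\to\prod_{\alpha,i}\sQ_n(V^\alpha_i\cap f^{-1}W).
\end{equation}
Each identifies its source with the kernel of a continuous \v{C}ech differential. For the first this is the sheaf property of $\cF_n$, and for the second it is Theorem \ref{local} with $j=0$. By the Open Mapping Theorem, $\cF_n(W)$ is therefore a closed subspace of the Banach algebra on the right. It is the closure of the image of the ring $\cF(W)$, so it is a Banach subalgebra, as required. Passing to the limit in \eqref{embedding} also shows that $\varprojlim\cF_n(W)$ carries the natural topology of $\sQ(f^{-1}W)$.

In general, take the Stein factorization $f=hg$ \cite[Proposition 9.6.3/5]{BGR}. Here $g: X\to Z$ is proper with $g_*\cO_X=\cO_Z$, and $h: Z\to Y$ is finite. So $Z$ is affinoid, the case just treated applies to $g$, and $h^{-1}$ takes affinoid subdomains to affinoid subdomains. Let $Y_n$ consist of the subdomains and coverings whose preimages lie in $Z_n$. The conditions of Definition \ref{defFS} for the sheaves $h_*((g_*\sQ)_n)$ are then special cases of those for $(g_*\sQ)_n$, so $\cF$ is a global Fr\'echet--Stein sheaf.

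By Theorem \ref{foundations}.(ii), $\rR^jg_*\cM$ is $h_*$-acyclic and equals $\Loc N$ for a coadmissible module $N$ over $g_*\sQ(Z)=\cF(Y)$. The Leray spectral sequence gives $\rR^jf_*\cM=h_*\Loc N$. By definition, this is the sheaf $\Loc N$ formed on $Y$.
\end{proof}

\subsection{Application: $\Dcap$-modules}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Theorem \ref{general}, we only have to see that $\Dcap_X$ is a coadmissible quotient of $\Ucap=\wideparen{\sU(\sL)}$. Let $\mathcal{N}$ be the kernel of $\sL\to\cT_X$. It is a coherent $\cO_X$-module and a Lie ideal, and it acts trivially on $\cO_X$. So on an affinoid $V$, the left ideal of $U(\sL(V))$ generated by $\mathcal{N}(V)$ is two-sided. The quotient by it is $U(\cT_X(V))$, by the universal property.

Let $\mathcal{E}$ be the enveloping algebra of the Lie lattice used to define $\sU_n(V)$, and let $\mathcal{E}'$ be that of the image of this lattice in $\cT_X(V)$. Then $\mathcal{E}'$ is a quotient of the Noetherian ring $\mathcal{E}$, so $\widehat{\mathcal{E}'}=\widehat{\mathcal{E}}\otimes_{\mathcal{E}}\mathcal{E}'$ by \cite[3.2.3]{Berthelot}. Inverting $\pi$ and taking the limit over $n$, we obtain
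\[
\Dcap_X(V)=\varprojlim\ \sU_n(V)/\sU_n(V)\mathcal{N}(V).
\]
The same holds on every affinoid subdomain of $V$, and a finite generating set of $\mathcal{N}(V)$ generates $\mathcal{N}$ on all of these. Hence $\Dcap_X|_V=\Loc\big(\Ucap(V)/\Ucap(V)\mathcal{N}(V)\big)$. The module in brackets is finitely presented, and thus coadmissible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
The Lie algebra $\mathfrak{g}=\cT_X(X)$ is finite-dimensional by Theorem \ref{Kiehlthm}. Its action makes $\cO_X\otimes_K\mathfrak{g}$ a free Lie algebroid \cite[Lemma 2.2]{AW}, which surjects onto $\cT_X$. Apply Theorem \ref{mainthm} with $Y=\Sp K$.
\end{proof}

We end with two remarks. First, the quoted foundations hold on both sides, so the whole argument can be mirrored for right modules. The description of $\cF_n(W)$ as a closure in \eqref{embedding} involves no choice of side, so the Fr\'echet--Stein structures obtained are two-sided. Second, the twisted sheaves $\Dcap^\lambda_X$ on partial flag varieties are exhibited in \cite[section 6.3]{Bodeproper} as coadmissible quotients for a free Lie algebroid, so Theorem \ref{general} covers them as well.

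\begin{thebibliography}{99}
\bibitem{AW} K. Ardakov, S. Wadsley, \emph{$\Dcap$-modules on rigid analytic spaces I}, J. Reine Angew. Math. 747 (2019), 221--275. (Numbering as in the published version.)
\bibitem{BBK} O. Ben-Bassat, K. Kremnizer, \emph{Non-Archimedean analytic geometry as relative algebraic geometry}, Ann. Fac. Sci. Toulouse Math. (6) 26 (2017), 49--126.
\bibitem{Berthelot} P. Berthelot, \emph{$\mathcal{D}$-modules arithm\'etiques I. Op\'erateurs diff\'erentiels de niveau fini}, Ann. Sci. \'Ecole Norm. Sup. (4) 29 (1996), 185--272.
\bibitem{Bodecompl} A. Bode, \emph{Completed tensor products and a global approach to $p$-adic analytic differential operators}, Math. Proc. Cambridge Philos. Soc. 167 (2019), 389--416; arXiv:1803.02183.
\bibitem{Bodeproper} A. Bode, \emph{A Proper Mapping Theorem for coadmissible $\Dcap$-modules}, M\"unster J. Math. 12 (2019), 163--214; arXiv:1807.01086.
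\bibitem{Bodesix} A. Bode, \emph{Six operations for $\Dcap$-modules on rigid analytic spaces}, arXiv:2110.09398.
\bibitem{Bosch} S. Bosch, \emph{Lectures on Formal and Rigid Geometry}, Lecture Notes in Math. 2105, Springer, 2014.
\bibitem{BGR} S. Bosch, U. G\"untzer, R. Remmert, \emph{Non-Archimedean Analysis}, Springer, 1984.
\bibitem{CS} H. Cartan, J.-P. Serre, \emph{Un th\'eor\`eme de finitude concernant les vari\'et\'es analytiques compactes}, C. R. Acad. Sci. Paris 237 (1953), 128--130.
\bibitem{Condensed} D. Clausen, P. Scholze, \emph{Condensed Mathematics and Complex Geometry}, arXiv:2605.11731.
\bibitem{Douady} A. Douady, \emph{Le th\'eor\`eme des images directes de Grauert (d'apr\`es Kiehl--Verdier)}, S\'eminaire Bourbaki, Lecture Notes in Math. 317, Springer, 1973, 73--87.
\bibitem{Kiehl} R. Kiehl, \emph{Der Endlichkeitssatz f\"ur eigentliche Abbildungen in der nichtarchimedischen Funktionentheorie}, Invent. Math. 2 (1967), 191--214.
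\bibitem{KV} R. Kiehl, J.-L. Verdier, \emph{Ein einfacher Beweis des Koh\"arenzsatzes von Grauert}, Math. Ann. 195 (1971), 24--50.
\bibitem{Mumford} D. Mumford, \emph{Abelian Varieties}, Oxford University Press, 1970.
\bibitem{Rinehart} G. S. Rinehart, \emph{Differential forms on general commutative algebras}, Trans. Amer. Math. Soc. 108 (1963), 195--222.
\bibitem{NFA} P. Schneider, \emph{Nonarchimedean Functional Analysis}, Springer, 2002.
\bibitem{ST} P. Schneider, J. Teitelbaum, \emph{Algebras of $p$-adic distributions and admissible representations}, Invent. Math. 153 (2003), 145--196.
\bibitem{Taylor} J. L. Taylor, \emph{Homology and cohomology for topological algebras}, Adv. Math. 9 (1972), 137--182.
\end{thebibliography}
\end{document}
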